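# The cover time of a random digraph: exact order at constant degree, and Gumbel fluctuations above the connectivity threshold

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $D=D_{n,p}$ contain each possible arc on $n$ vertices independently with probability $p$, and put $\lambda=np$. For simple random walk $(X_t)$ on a strongly connected digraph, let $\pi$ be the stationary distribution, $T_A$ the hitting time of $A$, and $\tau$ the first time every vertex has been visited. We write $\mathbf P,\mathbf E$ for the walk on a fixed digraph, and $\mathbb P,\mathbb E$ when the digraph is averaged too. Put
$$t_{\rm hit}=\max_{x,y}\mathbf E_xT_y,\qquad t_{\rm cov}=\max_x\mathbf E_x\tau .$$
Then $1/\pi_{\min}-1\le t_{\rm hit}\le t_{\rm cov}$. "Whp" means with probability $1-o(1)$.

### Previous results

Cooper and Frieze [6] proved that if $\lambda=d\log n$ and $\lambda-\log n\to\infty$, then whp
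$$t_{\rm cov}\sim d\log\Big(\frac d{d-1}\Big)\,n\log n .$$
To my knowledge this is still the best result on the cover time of $D_{n,p}$. For $\lambda\gg\log n$, van Belle and Klimovsky [11] recently obtained asymptotics for hitting times.

Sparser digraphs have been treated in other models.

- For random $r$-out digraphs, Addario-Berry, Balle and Perarnau [1] determined $\pi_{\min}$ up to a factor $n^{o(1)}$.
- For configuration models with bounded degrees, all at least 2, Caputo and Quattropani [4] showed that $t_{\rm cov}=n\log^{\Theta(1)}n$. They found the exact order for a large class of degree sequences.
- For configuration models with bounded degrees and out-degrees at least 2, Cai and Perarnau [3] showed that $t_{\rm cov}$, $t_{\rm hit}$ and $1/\pi_{\min}$ are $n^{1+C+o(1)}$, and identified $C$.

None of these covers the giant strong component of $D_{n,\lambda/n}$, which has unbounded degrees and linearly many vertices of out-degree 1. In the undirected setting, the giant component has cover time of order $n\log^2n$ [5], and Hartung and Klippel [8] recently proved a Gumbel law for random regular graphs.

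### New results

We extend the Cooper–Frieze theorem down to constant average degree, and sharpen it throughout its original range.

For $\lambda>1$, let $\zeta>0$ solve $\zeta=1-e^{-\lambda\zeta}$. Put $\nu=\lambda e^{-\lambda\zeta}<1$, and let $\xi$ have the law of $1+\mathrm{Poisson}(\lambda\zeta)$. Define $s=s(\lambda)>0$ by
$$\nu\,\mathbb E\,\xi^{s}=1 .$$

**Theorem 1.** For every $\lambda_0>1$ and $\varepsilon>0$ there is $K$ such that the following holds for large $n$ and $\lambda_0\le\lambda\le2\log n$. With probability at least $1-\varepsilon$, the walk on the largest strong component of $D_{n,p}$ satisfies
$$\lambda^{-K}n^{1+1/s}\ \le\ t_{\rm cov},\ t_{\rm hit},\ 1/\pi_{\min}\ \le\ \lambda^{K}n^{1+1/s}.$$

For fixed $\lambda>1$, the cover time therefore has **exact order $n^{1+1/s}$** in probability, with no $n^{o(1)}$ or logarithmic error. For $1\ll\lambda\ll\log n$, the theorem gives $\log(t_{\rm cov}/n)\sim(\log n\log\lambda)/\lambda$ in probability. For $\lambda$ of order $\log n$, it determines $t_{\rm cov}$ only up to a power of $\log n$.

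**Theorem 2.** Let $\lambda=d\log n$, where $d=d(n)$ satisfies $\lambda-\log n\to\infty$. Put
$$a=\log\frac d{d-1},\qquad w=\frac{d}{d-1}\,n,\qquad t_x=a\,d\,n\log n+a^2n+xw .$$
Start the walk from the uniform or the stationary distribution. Then, for every real $x$,
$$\mathbf P(\tau\le t_x)\to\exp(-e^{-x})$$
in probability over the digraph. Moreover, with $\gamma$ denoting Euler's constant, whp
$$t_{\rm cov}=d\log\Big(\frac d{d-1}\Big)n\log n+n\log^2\Big(\frac d{d-1}\Big)+(\gamma+o(1))\frac{d}{d-1}\,n .$$

Both proofs rest on the fact that an arc used for the first time has an almost uniform head. Such deferred decisions were used for vacant sets in [7]. The role of long thin paths comes from [1, 3]. The heaviest-first exploration and the two-walk computation in Section 3 adapt ideas of Bordenave, Caputo and Salez [2].

## 2. Preliminaries for Theorem 1

In Sections 2–4, $c$ and $C$ denote positive constants depending only on $\lambda_0$ and $\varepsilon$. All estimates are uniform in $\lambda$. Since $\lambda\ge\lambda_0>1$, constants can be absorbed into powers of $\lambda$. We have $\zeta\ge\zeta_0:=\zeta(\lambda_0)$ and $\nu\le\nu_0:=\nu(\lambda_0)<1$.

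For $r\ge1$, the $L^r$ norm of $\xi$ satisfies $\lambda\zeta\le\|\xi\|_r\le C(\lambda+r)$. As $\lambda\to\infty$ we have $s\log\|\xi\|_s=\log(1/\nu)\sim\lambda$, so $s\sim\lambda/\log\lambda$. Together with continuity, this gives
$$c\le s\le C\lambda,\qquad \mathbb E\xi^{2s}\le\lambda^{Cs}.\tag{1}$$
By concavity,
$$|1-e^{-\lambda x}-x|\ge c\min(x,|x-\zeta|)\qquad(0\le x\le1).\tag{2}$$

### 2.1 Two analytic estimates

Let $\Pi_k$ be the product of the first $k$ terms of an i.i.d. sequence distributed as $\xi$. Define the Cramér tilt $\tilde{\mathbb P}(\xi=j)=\nu j^s\,\mathbb P(\xi=j)$. Since $\tilde{\mathbb P}(\xi=1)\le\nu_0$, we have:

**(O)** Under $\tilde{\mathbb P}$, from any starting value, $(\Pi_k)$ spends expected time at most $1/(1-\nu_0)$ in any half-open interval with endpoints $u$ and $2u$.

**Lemma 3.** Let $R(t)=\sum_{k\ge0}\nu^k\,\mathbb P(\Pi_k\ge t)$. Then $R(t)\le Ct^{-s}$ for $t>0$, and $R(t)\ge\lambda^{-Cs}t^{-s}$ for $t>1$.

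*Proof.* We have $R(t)=\tilde{\mathbb E}\sum_k\Pi_k^{-s}\mathbf 1\{\Pi_k\ge t\}$. Summing (O) over dyadic intervals gives the upper bound.

By (1), $\tilde{\mathbb P}(\xi\ge u)\le\lambda^{Cs}u^{-s}$. By (O), the probability that $(\Pi_k)$ jumps over $[t,Mt)$ is at most $C\sum_{j\ge0}\tilde{\mathbb P}(\xi\ge2^jM)$. This is at most $1/2$ when $M$ is a large fixed power of $\lambda$. Hence $R(t)\ge\frac12(Mt)^{-s}$. ∎

**Lemma 4.** Let $\delta=c_0\lambda^{-2}$, where $c_0>0$ is a small constant. For an integer $h$, put $\lambda_h=\lambda-2\lambda^{2-h}-n^{-1/4}$ and
$$z_{h,0}=e^{-\delta/2},\qquad z_{h,j+1}=\exp(-\lambda_h(1-z_{h,j})).$$
There are constants $c_1,h_*>0$ such that, for $h\ge h_*$,
$$\lambda z_{h,h}\le\nu\,(1+\lambda^{-c_1h})(1+Cn^{-1/4}).$$

*Proof.* For large $h$ and $n$ we have $\lambda_h\ge(1+\lambda)/2$. The sequence $z_j=z_{h,j}$ decreases to $z_\infty=1-\zeta(\lambda_h)$.

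There is a constant $j_1$ with $\lambda_hz_{j_1}\le\lambda^{-c}$. For bounded $\lambda$ this follows from compactness, because $\lambda_hz_\infty=\nu(\lambda_h)$ is bounded away from 1. For large $\lambda$, the inequality $1-z_{j+1}\ge\min\{\lambda(1-z_j)/4,\,1/2\}$ gives $z_3\le1/2$, and then $z_4\le e^{-\lambda/4}$.

The iterated map therefore has derivative at most $\lambda^{-c}$ on $[z_\infty,z_{j_1}]$. Hence $\lambda_h(z_{h-1}-z_\infty)\le\lambda^{-c(h-j_1)}$. Finally,
$$\log(\lambda z_h/\nu)=\lambda\zeta(\lambda)-\lambda_h\zeta(\lambda_h)+\lambda_h(z_{h-1}-z_\infty),$$
and $\lambda\mapsto\lambda\zeta(\lambda)$ has bounded derivative $\zeta/(1-\nu)$ in the relevant range. ∎

### 2.2 Reduction to independent rows

Call the set of out-neighbours of a vertex its *row*. In the *row model* on $N$ vertices, the rows are independent. Each is a $p$-random subset of the other vertices, conditioned to be nonempty.

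Put $\alpha=\zeta_0^2/2$ and $q=1-p$. A set is *closed* if no arc leaves it. Let $\mathcal E$ be the event that there is a unique closed strong component $G$, and that $|G|\ge\alpha n$.

**Lemma 5.** For any isomorphism-invariant class $\mathcal B$ of digraphs, the largest strong component of $D_{n,p}$ belongs to $\mathcal B$ with probability at most
$$o(1)+C(\lambda_0)\max_{|N-\zeta n|\le n^{0.6}}\mathbb P_N(\mathcal E,\ G\in\mathcal B),$$
where $\mathbb P_N$ denotes the row model.

*Proof.* Karp [9] showed that for fixed $\lambda>1$ the largest strong component has $(\zeta^2+o(1))n$ vertices whp. By monotonicity, it has at least $\alpha n$ vertices whp throughout our range.

Let $I$ be the set of vertices that can reach this component. No arc enters $I$, the digraph $D[I]$ has minimum out-degree at least 1, and the component is the unique closed strong component of $D[I]$. A union bound over $I$ bounds the probability by
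$$o(1)+\sum_{N\ge\alpha n}b_N\,\mathbb P_N(\mathcal E,\ G\in\mathcal B),\qquad b_N=\binom nN(1-q^{N-1})^Nq^{N(n-N)}.$$
We have $b_N\le\mathbb P(\mathrm{Bin}(n,1-q^N)=N)$. By (2) and Hoeffding's inequality, the terms with $|N-\zeta n|>n^{0.6}$ sum to $o(1)$.

For the remaining $N$, we have $(n-N)p\le\nu_0+o(1)$. By Harris's inequality, $D_{n-N,p}$ is acyclic with probability at least $\prod_{k\ge2}(1-p^k)^{(n-N)^k}\ge c(\lambda_0)$.

At most one set $S$ has all three of the following properties: $D[S]$ has minimum out-degree at least 1, no arc enters $S$, and $D[S^c]$ is acyclic. Indeed, $S$ must be the set of vertices that can reach a cycle. Thus the remaining $b_N$ sum to at most $1/c(\lambda_0)$. ∎

Until the end of Section 4 we work in the row model with $N=\zeta n+O(n^{0.6})$. It suffices to show that the bounds of Theorem 1 fail on $\mathcal E$ with probability at most $C(\lambda_0)\varepsilon$.

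Write $d_v$ for out-degree, and put $\ell=\lceil\log^2n\rceil$ and $L=\ell^2$. A given arc is present with probability $\hat p=p/(1-q^{N-1})$. Given that arc, its tail has out-degree $1+\mathrm{Bin}(N-2,p)$. Consequently, for $j\le\ell$,
$$N\hat p=\lambda(1+O(n^{-1/3})),\qquad \mathbb P(u\to v,\ d_u=j)=\hat p\,\mathbb P(\xi=j)(1+O(n^{-1/3})).\tag{3}$$
Also $\mathbb P(d_v=1)=\nu+o(1)$.

The *cost* of a path is the product of the out-degrees of all its vertices except the last. The walk follows the path with probability $1/\text{cost}$.

Let $\mathcal E_1$ be the event that all in- and out-degrees are at most $\ell$, and no path consists of $\ell$ vertices of out-degree 1. By a union bound, $\mathcal E_1$ holds whp. On $\mathcal E_1$, every path of cost at most $n^C$ has $O(\log^3n)=o(L)$ arcs.

## 3. The upper bound in Theorem 1

### 3.1 The range grows linearly from every start

**Lemma 6.** On $\mathcal E$, outside an event of probability $o(1)$, every vertex $x$ admits a stopping time $\sigma\ge1$ such that
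$$\mathbf E_x\sigma\le4L,\qquad \mathbf P_x\big((X_{\sigma-1},X_\sigma)=e\big)\le C/N\quad\text{for every arc }e .$$

*Proof.* Grow a tree from $x$, giving $x$ weight 1. When a vertex is found, reveal its out-degree and divide its weight equally among its unrevealed arcs, which we call *stubs*.

At step $j$, choose a stub of largest weight $w_j$ and reveal its head. A new head joins the tree with weight $w_j$. Otherwise the step is a *collision*. Stop after $\lfloor\eta N\rfloor$ steps, or when no stubs remain. The constant $\eta\le1/2$ is chosen below.

Step $j$ is a collision with conditional probability at most $j/N$. It finds a new vertex of out-degree at least 2 with conditional probability bounded below. Put $j_0=\lceil N^{0.1}\rceil$. By union and Chernoff bounds, the following hold with probability $1-o(1/N)$, and hence whp for all $x$.

1. The first $j_0$ steps contain at most one collision.
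2. Before any step $j\ge j_0$, at least $c_2j$ vertices of out-degree at least 2 have been found. Here $c_2$ does not depend on $\eta$.
3. The sum of $1/j$ over collision steps $j>j_0$ is at most $2\eta$.

The sequence $w_j$ is nonincreasing, so all vertices found before step $j$ have weight at least $w_j$. Those with out-degree at least 2 and weight in $[2^iw_j,2^{i+1}w_j)$ form an antichain in the tree, so their total weight is at most 1. Summing over $i\ge0$ and using item 2 gives
$$w_j\le\frac2{c_2j}\qquad(j\ge j_0).$$

An early collision of weight 1 would create a closed cycle of length at most $j_0$, which $\mathcal E$ excludes. So an early collision has weight at most $1/2$. The total weight of all collisions is then at most $1/2+4\eta/c_2$, which is at most $3/4$ for small $\eta$.

It follows that the exploration runs for all $\lfloor\eta N\rfloor$ steps. The remaining stubs have total weight at least $1/4$, and each has weight at most $C/N$. Every tree vertex has weight at least $1/(4N^2)$, so on $\mathcal E_1$ the tree has depth less than $L$.

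Run the walk from $x$ until it first uses an arc outside the tree. Declare success if that arc is a remaining stub. Each such stub is used in this way with probability equal to its weight. After a failure, repeat with the tree of the current vertex. Let $\sigma$ be the time of the first success. The expected number of attempts is at most 4, which gives both claims. ∎

**Lemma 7.** There is $\delta=c_0\lambda^{-2}$ with the following property. Let $\rho$ be the first time the walk has visited $\lceil\delta N\rceil$ vertices, and let $\mathcal E_2=\{\max_x\mathbf E_x\rho\le N\}$. Then $\mathbb P(\mathcal E\setminus\mathcal E_2)\le\varepsilon+o(1)$.

*Proof.* Condition on the out-degrees. Whp they satisfy $\sum d_v^2\le C\lambda^2N$ and $\sum1/d_v\le(1-c)N$.

Define the finite measure $Q=\sum_v(d_v/N)\mathbf P_v$, which gives mass $1/N$ to each possible first arc. By Lemma 6, the law of $(X_{\sigma-1+i})_{i\ge0}$ is at most $CQ$, from any start.

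Let $\mathcal S$ be the event that $X_0,\dots,X_L$ are distinct, and put $\mu_i(v)=Q(\mathcal S,X_i=v)$. Revealing arcs as they are used gives $\mathbb EQ(\mathcal S^c)\le C\lambda L^2/N$. We claim that
$$\mathbb E\|\mu_i\|_2^2\le C\lambda^2/N\qquad(1\le i\le L).\tag{4}$$

Take two walks $X,X'$ with independent uniform starts. The left side of (4) is at most the expectation of $d_{X_0}d_{X'_0}$ on the event that both walks are self-avoiding up to time $i$ and $X_i=X_i'$. Let $j$ be the least index such that they agree at all times $j,\dots,i$. The case $j=0$ contributes at most $C\lambda^2/N$.

For $j\ge1$, generate $X_0,\dots,X_i$ first. The arc from $X'_{j-1}$ to $X_j$ has not been used before, so this step has conditional probability at most $1/(N-2)$. The second walk then follows the first with probability $\prod_{h=j}^{i-1}1/d_{X_h}$. While $X$ is self-avoiding, each of its steps is uniform on the other vertices. So this case contributes at most $C\lambda^2(1-c)^{i-j}/N$. Summing over $j$ proves (4).

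Put $\bar\mu=L^{-1}\sum_{i=1}^L\mu_i$. By Markov's inequality, with probability at least $1-\varepsilon-o(1)$,
$$Q(\mathcal S^c)\le N^{-1/2},\qquad \|\bar\mu\|_2^2\le C\lambda^2/N .$$
Then $\bar\mu(W)\le C\sqrt{c_0}$ whenever $|W|\le\delta N$.

Split the walk into rounds, each consisting of a time $\sigma$ followed by $L-1$ further steps. The *gain* of a round is the number of distinct vertices among its last $L$ positions that lie outside the set $W$ visited before the round. While $|W|<\delta N$, the conditional expected gain is at least
$$L\big(1-CQ(\mathcal S^c)-C\bar\mu(W)\big)\ge L/2,$$
provided $c_0$ is small.

The total gain up to the round containing $\rho$ is at most $\delta N+L$. So the expected number of rounds is at most $2(\delta N+L)/L$. Each round has conditional expected length at most $5L$. Hence $\mathbf E_x\rho\le10(\delta N+L)\le N$. ∎

### 3.2 A sharp tail bound for hitting times

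Put $H_y=\max_x\mathbf E_xT_y$ and $\mathcal E^*=\mathcal E\cap\mathcal E_1\cap\mathcal E_2$.

**Proposition 8.** There is a constant $K_1$ such that, for every vertex $y$ and $1\le t\le n^{2/s}$,
$$\mathbb P(\mathcal E^*,\ y\in G,\ H_y>\lambda^{K_1}Nt)\le\lambda^{K_1}t^{-s}.$$

*Proof.* On this event every vertex can reach $y$. If all paths to $y$ had cost at most $t$, we would have $H_y\le Nt$. So there is a path $v_k\to\dots\to v_0=y$ with $k\le L$ such that the products $\Pi_i=d_{v_1}\cdots d_{v_i}$ satisfy
$$\Pi_{k-1}\le t<\Pi_k .$$
We take a union bound over such paths. Fix one, and condition on the rows of its vertices.

*Step 1: side trees.* For a large constant $h_0\ge h_*$ and $0\le i<k$, put
$$h_i=h_0+\Big\lfloor\sqrt{\tfrac12\log_\lambda(t/\Pi_i)}\Big\rfloor .$$
Declare the vertices of the path *touched*. For each $i<k$ in turn, grow a tree backwards from $v_i$ to depth $h_i$, as follows. To *process* a vertex, find all its untouched in-neighbours, declare them touched, and reveal their rows. Those of out-degree at most $\lambda^{h_i}$ become its children. Vertices at depth $h_i$ are not processed.

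Let $S$ be the set of these final vertices, over all $i$. Each has a path to $y$ of cost at most
$$\lambda^{h_i^2}\Pi_i\le\lambda^{2h_0^2}t .$$
Abort if more than $\sqrt N$ vertices are touched. This does not happen on $\mathcal E_1$, because $h_i=O(\sqrt{\log n})$.

At every stage, the untouched rows are independent, and the only additional conditioning is that they avoid the processed vertices. When a vertex of the $i$th tree is processed, each untouched vertex becomes a child with probability at least $\hat p(1-2\lambda^{1-h_i})$, by Markov's inequality for its out-degree. So the number of children is binomial with mean at least $\lambda_{h_i}$. Its generating function is at most $\exp(-\lambda_{h_i}(1-z))$ on $[0,1]$.

Give each unprocessed vertex at depth $j$ in the $i$th tree the value $z_{h_i,h_i-j}$ from Lemma 4. The product of these values is a supermartingale. Therefore
$$\mathbb E\big[e^{-\delta|S|/2};\text{ no abort}\big]\le\prod_{i<k}z_{h_i,h_i}\le(1+o(1))\Big(\frac\nu\lambda\Big)^k\prod_{i<k}(1+\lambda^{-c_1h_i}).\tag{5}$$

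*Step 2: hitting $S$.* Condition on an exploration that did not abort, and run a walk from any vertex $x$. Averaged over the unrevealed rows, each first departure from an untouched vertex enters $S$ with probability at least $|S|/N$. At least $\delta N/2$ such departures are needed to visit $\lceil\delta N\rceil$ vertices. Thus the conditional expectation of $\mathbf P_x(\rho<T_S)$ is at most $e^{-\delta|S|/2}$.

Call $x$ *bad* if $\mathbf P_x(\rho<T_S)>1/2$. By Markov's inequality, there are fewer than $\delta N$ bad vertices, except with conditional probability at most
$$(2/\delta)\,e^{-\delta|S|/2}.\tag{6}$$

Suppose there are fewer than $\delta N$ bad vertices and $\mathcal E_2$ holds. From any start, the walk reaches a vertex that is not bad in expected time at most $N$. A further run of expected length at most $N$ then hits $S$ with probability at least $1/2$. So $\max_x\mathbf E_xT_S\le4N$.

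By repeatedly hitting $S$ and trying to follow the path to $y$, we get $H_y\le5N\lambda^{2h_0^2}t$. This is at most $\lambda^{K_1}Nt$ for large $K_1$.

*Step 3: summing over paths.* By (3), (5) and (6), the probability in the proposition is at most
$$\frac3\delta\sum_{k\ge1}\nu^k\,\mathbb E\Big[\mathbf 1\{\Pi_{k-1}\le t<\Pi_k\}\prod_{i<k}(1+\lambda^{-c_1h_i})\Big]
\le\frac3\delta\,t^{-s}\,\tilde{\mathbb E}\prod_{i:\Pi_i\le t}(1+\lambda^{-c_1h_i}),$$
where $(\Pi_i)$ is now the sequence of Section 2.1. By (O), from any starting value,
$$\tilde{\mathbb E}\sum_{i:\Pi_i\le t}\lambda^{-c_1h_i}\le C(1+\log\lambda)\lambda^{-c_1h_0}\le\frac12$$
if $h_0$ is large. Expand the product and apply the Markov property successively (Khasminskii's argument). The terms with $j$ factors have total expectation at most $2^{-j}$. The probability is therefore at most $6t^{-s}/\delta\le\lambda^{K_1}t^{-s}$. ∎

### 3.3 From hitting times to the cover time

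Put $H=\lambda^{K_1}N(\lambda^{K_1}N/\varepsilon)^{1/s}$. By Proposition 8, for every $j\ge0$,
$$\mathbb E\big[\#\{y\in G:H_y>2^{-j}H\};\ \mathcal E^*\big]\le\varepsilon2^{js}.$$
When the corresponding $t$ is below 1, the bound is trivial because its right side exceeds $N$.

On $\mathcal E^*$, except with probability $2\varepsilon$, this count is less than $2^{j(s+1)}$ for every $j\ge0$. In particular, all $H_y$ with $y\in G$ are at most $H$. With $r=\lceil s\rceil+2$,
$$\sum_{y\in G}H_y^r\le H^r\sum_{j\ge0}2^{(j+1)(s+1)-jr}\le(2H)^r .$$
The Markov property gives Kac's moment bound $\mathbf E_xT_y^r\le r!\,H_y^r$. Hence, by (1),
$$t_{\rm cov}\le\Big(r!\sum_{y\in G}H_y^r\Big)^{1/r}\le2rH\le\lambda^Kn^{1+1/s}.$$
This proves the upper bounds in Theorem 1.

## 4. The lower bound in Theorem 1

Fix a vertex $o$, and let $O$ be the set of vertices reachable from it. Put $\mathcal O=\{\,||O|-\zeta N|\le n^{0.8}\}$.

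Consider a forest $F$ that avoids $o$ and has its arcs directed away from its roots. Call $F$ *thin* if $\mathcal O$ holds, $F$ is a subgraph of the digraph induced on $O$, and each non-root vertex of $F$ has exactly one in-neighbour in $O$. Write $T_z^+$ for the return time to $z$.

**Lemma 9.** Let $F$ have $r\le2$ roots and $f\le2L$ arcs. Condition on its arcs being present, and on given values, at most $\ell$, for the out-degrees of its non-leaf vertices. Then, uniformly:

(a) $F$ is thin with probability $(1+o(1))\zeta^re^{-\lambda\zeta f}$.

(b) Suppose $F$ has a single root $z$, and fix $0<\eta<1/4$. The probability that $F$ is thin and $\mathbf E_zT_z^+<\eta N/2$ is at most $(4\eta+o(1))e^{-\lambda\zeta f}$.

*Proof.* Condition further on the rows of $F$. Let $F_0$ be its set of $f$ non-root vertices. A row outside $F$ avoids $F_0$ with probability $\theta=1-f\hat p(1+O(fp))$. Let $\mathbb P'$ be the law under which all those rows are conditioned to avoid $F_0$. For any event $\mathcal A\subseteq\mathcal O$ determined by $O$ and its rows,
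$$\mathbb P(\mathcal A,\ \text{the rows of }O\setminus F\text{ avoid }F_0)=\mathbb E'[\theta^{|O\setminus F|};\mathcal A]=(1+o(1))e^{-\lambda\zeta f}\,\mathbb P'(\mathcal A).\tag{7}$$

With probability $1-o(1)$, the rows of $F$ have size at most $\ell$ and contain no additional arc into $F$. By (7), the other choices contribute $o(e^{-\lambda\zeta f})$, so we assume this property. For (a), it remains to show that
$$\mathbb P'(\mathcal O,\ \text{all roots lie in }O)=\zeta^r+o(1).\tag{8}$$

Under $\mathbb P'$, the rows outside $F$ are distributed as in the row model on the $N-f$ vertices outside $F_0$. Apply the exploration of Lemma 6 from the single vertex $o$ in that model. Whp it has no early collision, and early collisions were the only reason for assuming $\mathcal E$. So it runs for linearly many steps. By symmetry, its first $n^{0.9}$ steps whp miss the roots. Hence $|O|\ge cn^{0.9}$ whp under $\mathbb P'$.

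Now explore $O$ one row at a time. Generate each row outside $F$ by reading i.i.d. uniform vertices $Z_1,Z_2,\dots$ from outside $F_0$, skipping loops and repeats within the row. When a root is found, add its tree and the out-neighbours of that tree. These additions involve only $O(\ell^3)$ vertices.

By Chernoff and bounded-difference inequalities, whp both of the following hold.

- For all $j$, the first $j$ rows use $\lambda j+O(n^{0.7})$ symbols.
- For all $i\le3N\log n$, we have $|\{Z_1,\dots,Z_i\}|=N(1-e^{-i/N})+O(n^{0.6})$.

At termination, $x=|O|/N$ therefore satisfies $x=1-e^{-\lambda x}+O(n^{-0.3})$. Since $x\ge cn^{-0.1}$, inequality (2) gives $x=\zeta+O(n^{-0.3})$.

So whp $\mathcal O$ holds and $\lambda\zeta N+o(N)$ symbols are read. A root lies in $O$ exactly when it is among those symbols. All roots appear with probability $(1-e^{-\lambda\zeta})^r+o(1)$, which proves (8).

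For (b), run a walk from $z$ under $\mathbb P'$, revealing arcs as they are used. During the first $\eta N$ steps, each newly revealed arc has head $z$ with probability at most $2/N$. No row of $F$ contains $z$. Thus $\mathbb E'\mathbf P_z(T_z^+\le\eta N)\le2\eta$.

If $\mathbf E_zT_z^+<\eta N/2$, then $\mathbf P_z(T_z^+\le\eta N)>1/2$. This event has $\mathbb P'$-probability at most $4\eta$. When $z\in O$, it is determined by the rows of $O$, so (7) applies. ∎

Put $t=\lambda^{-K_2}N^{1/s}$ for a large constant $K_2$. If $t\le1$, the bound $1/\pi_{\min}\ge|G|\ge\alpha n$ suffices. Assume $t>1$.

Let $Y$ count the thin paths with at most $L$ arcs and cost at least $t$, whose non-final vertices have out-degree at most $\ell$.

*First moment.* The restrictions on length and degree remove only $o(1/N)$ from the sum defining $R(t)$. So (3), Lemma 9(a) and Lemma 3 give
$$\mathbb EY=(1+o(1))\zeta NR(t)\ge\lambda^{(K_2-C)s}.\tag{9}$$

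*Second moment.* By Lemma 9(a) with two roots, vertex-disjoint pairs contribute at most $(1+o(1))(\mathbb EY)^2$ to $\mathbb EY^2$.

Consider two intersecting thin paths. Their union is connected and has all in-degrees at most 1. If all in-degrees were 1, no arc from the rest of $O$ would enter the union, and $o$ could not reach it. So the union is a thin tree. The two paths share a single segment, which starts at the first vertex of one of them, say the second path.

Classify the non-leaf vertices of this tree. Let $k_1$ of them contribute to both costs. Let $k_2$ and $k_3$ contribute only to the first cost, before and after the common part respectively. Let $k_4$ contribute only to the second cost. Each quadruple corresponds to at most two shapes, according to whether the tree branches.

A branching vertex has two prescribed arcs and out-degree $j$ with probability at most $(1+o(1))\hat p^2\,\mathbb P(\xi+1=j)$. Since $\xi+1\le2\xi$, the intersecting pairs, including identical pairs, contribute at most
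$$CN\sum_{k_1,\dots,k_4\ge0}\nu^{k_1+\dots+k_4}\,\mathbb P\Big(2\Pi^{(1)}_{k_1}\Pi^{(2)}_{k_2}\Pi^{(3)}_{k_3}\ge t,\ \ 2\Pi^{(1)}_{k_1}\Pi^{(4)}_{k_4}\ge t\Big),\tag{10}$$
where the four sequences are independent copies of $(\Pi_k)$.

Jensen's inequality gives $\nu\,\mathbb E\xi^{3s/4}\le\nu^{1/4}$, so $\sum_k\nu^k\,\mathbb E\Pi_k^{3s/4}\le C$. Given $\Pi^{(1)}_{k_1}=u$, Markov's inequality therefore bounds the sum over $k_2,k_3,k_4$ by $C\min\{1,(2u/t)^{3s/2}\}$. By Lemma 3, (10) is at most
$$CN\Big(R(t/2)+\sum_{j\ge0}2^{-3js/2}R(2^{-j-2}t)\Big)\le C4^sNt^{-s}=C4^s\lambda^{K_2s}.$$
With (9), this gives
$$\frac{\operatorname{Var}Y}{(\mathbb EY)^2}\le o(1)+\lambda^{(C-K_2)s}.$$
For large $K_2$, we conclude that $Y\ge\mathbb EY/2$ with probability at least $1-\varepsilon$.

*Conclusion.* By Lemma 9(b), the expected number of counted paths whose first vertex $z$ has $\mathbf E_zT_z^+<\eta N/2$ is at most $(4\eta/\zeta_0+o(1))\mathbb EY$. Choose $\eta$ small. With probability at least $1-2\varepsilon$, some counted path, from $z$ to $y$ say, has $\mathbf E_zT_z^+\ge\eta N/2$.

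On $\mathcal E\cap\{o\in G\}$ we have $O=G$. The stationarity equations along this path then give
$$\pi_y\le\frac{\pi_z}t\le\frac2{\eta Nt}.$$
Averaging over $o$ and using $|G|\ge\alpha N$, we obtain
$$\mathbb P(\mathcal E,\ 1/\pi_{\min}<\eta Nt/2)\le2\varepsilon/\alpha .$$
Together with Lemma 5 and Section 3, this proves Theorem 1. ∎

## 5. Proof of Theorem 2

We return to $D_{n,p}$. Put $\omega=\lambda-\log n$, so that $e^{-a}=\omega/\lambda$ and $w=n\lambda/\omega\ge n$. For fixed $x$ we have $t_x=O(n\log n\log\log n)$. Also $t_0/w\ge a\omega\to\infty$.

Let $m$ be the number of arcs, and write $d_v^-$ and $d_v^+$ for the in- and out-degrees. We use two published results.

**Cooper–Frieze [6, Theorem 2 and §7.1].** Whp $D$ is strongly connected, and $|\mathbf P_u(X_t=v)-\pi_v|\le n^{-3}$ for all $u,v$ and $t\ge\log^2n$. Moreover, uniformly in $v$,
$$(1-o(1))d_v^-\le m\pi_v\le(1+o(1))\Big(d_v^-+\max_{u\to v}d_u^-/d_u^+\Big).\tag{11}$$

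**Seginer [10].** For a matrix with i.i.d. centred entries, the expected operator norm is at most an absolute constant times the expected largest Euclidean norm of a row or column.

Whp $|m-n\lambda|\le n^{0.6}\sqrt\lambda$ and all degrees are $O(\lambda)$. If $\lambda\ge2\log n$, then whp all degrees are also at least $c\lambda$. So (11) gives
$$\frac1{3n\log n}\le\pi_v\le\frac Cn .$$

Let $\mathcal D$ be an event of probability $1-o(1)$ on which all the whp properties of the digraph used in this section hold, with deterministic error bounds. Call a quantity *negligible* if it is $O(n^{-K})$ for every $K$.

Put $T=\lceil\log^3n\rceil$ and $t_{\max}=n\log^6n$. On $\mathcal D$, submultiplicativity shows that the distance to stationarity after $T$ steps is negligible. From any start,
$$\mathbf P(\tau>t)\le n(1-\pi_{\min}/2)^{\lfloor t/T\rfloor}.$$
Thus times beyond $t_{\max}$ contribute negligibly to $\mathbf E\tau$.

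The plan is to count the distinct arcs used by the walk, and then to treat their heads as coupons.

### 5.1 An expansion for the stationary flow

For an arc $e$ with tail $u$, put $\pi_e=\pi_u/d_u^+$. Define the concave function
$$g(t)=\sum_e\big(1-\exp(-t\pi_e)\big).$$

**Lemma 10.** Whp, for each fixed $x$,
$$g(t_x)=n(\log n+x+o(1)).\tag{12}$$
Also $m-g(t_0)\sim n\omega$, and uniformly for $x\ge0$,
$$m-g(t_x)\le(m-g(t_0))e^{-x/(2\omega)}+n\log^{-10}n.\tag{13}$$

*Proof.* Define $f_u$ by $m\pi_u=d_u^+(1+f_u)$. Then $\sum_ud_u^+f_u=0$, and $-1\le f_u\le C\lambda$.

Call a vertex *exceptional* if it, or one of its in-neighbours, has an in- or out-degree outside $(1\pm\log^{-1/4}n)\lambda$. By (11), $f_u=o(1)$ uniformly over the other vertices. Chernoff bounds show that whp there are no exceptional vertices if $\lambda\ge\log^2n$, and at most $ne^{-c\sqrt{\log n}}$ otherwise.

Every arc with a non-exceptional tail has $w\pi_e\ge1/(2\omega)$. This proves (13).

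Next we show that, for $b=t_x/m$,
$$m-g(t_x)=\sum_ud_u^+e^{-b(1+f_u)}=me^{-b}+nb^2e^{-b}+o(n).\tag{14}$$
If $\lambda\ge\log^2n$, then $b=O(\log n/\lambda)$. Taylor expansion gives $me^{-b}+o(mb^2)$. Since $mb^2=O(n)$ and $b=o(1)$, (14) follows.

Suppose $\lambda<\log^2n$. Let $\mathsf A$ be the adjacency matrix and $\mathsf J$ the all-ones matrix. After adding an independent diagonal, Seginer's theorem gives $\mathbb E\|\mathsf A-p\mathsf J\|=O(\sqrt\lambda)$. So this norm is $o(\lambda)$ whp. Chebyshev's inequality gives, whp,
$$\|d^+-\lambda\mathbf 1\|_2^2\le2n\lambda,\qquad\|d^--d^+\|_2^2\sim2n\lambda .$$
With coordinatewise multiplication on the left, stationarity reads
$$d^+f=d^--d^++\mathsf A^{\top}f .$$
Since $\sum d_u^+f_u=0$,
$$\|p\mathsf Jf\|_2=n^{-1/2}\Big|\sum_u(\lambda-d_u^+)f_u\Big|\le\sqrt{2\lambda}\,\|f\|_2 .$$
Thus $\|\mathsf A^\top f\|_2=o(\lambda)\|f\|_2$. Separating the exceptional vertices gives $\|d^+f\|_2=(1+o(1))\lambda\|f\|_2+o(\sqrt n)$. Therefore $\lambda^2\|f\|_2^2\sim2n\lambda$, and
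$$\sum_ud_u^+f_u^2\sim2n .$$

Now expand the sum in (14) to second order in $f_u$. The linear terms cancel, and the exceptional vertices contribute $o(n)$ to the remainder. The rest of the remainder is $(1+o(1))nb^2e^{-(1+o(1))b}$. This equals $nb^2e^{-b}+o(n)$ uniformly in $b\ge0$, which proves (14).

Replacing $m$ by $n\lambda$ changes $m(1-e^{-t_x/m})$ by $o(n)$. We have
$$\frac{t_x}{n\lambda}=a+\frac{a^2e^{-a}+x}\omega,\qquad b=a+o(1).$$
Hence
$$g(t_x)=n\lambda-n\omega\exp\Big(-\frac{a^2e^{-a}+x}{\omega}\Big)-na^2e^{-a}+o(n)=n(\log n+x+o(1)).$$
This is (12), and it implies $m-g(t_0)\sim n\omega$. ∎

### 5.2 Independent blocks

Fix a digraph in $\mathcal D$ and a time $t\le t_{\max}$. Start the walk uniformly or from $\pi$. In either case, its law at every time is at most $(3\log n)\pi$.

Put $B=\lfloor n^{0.1}\rfloor$ and $k=\lfloor t/(T+B)\rfloor$. Divide $[0,t]$ into $k$ *blocks* of $B$ steps, each preceded by a *gap* of $T$ steps, and one final gap. The gaps have total length at most $n^{0.91}$.

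Up to negligible total variation error, the blocks are independent stationary walks. In the same sense, any one gap is independent of the blocks not adjacent to it.

For a vertex set $A$ of bounded size, let $\beta_A=O(B/n)$ be the probability that a stationary block meets $A$. Up to negligible errors, all blocks avoid $A$ with probability $(1-\beta_A)^k$. The probability that they do so while some gap meets $A$ is at most $n^{-0.08}(1-\beta_A)^{k-2}$. Since $k\beta_A^2=o(1)$, uniformly in $A$ and $t$,
$$\mathbf P(T_A>t)=(1+o(1))e^{-k\beta_A}+\text{negligible},\qquad \beta_A\le\sum_{v\in A}\beta_v.\tag{15}$$

Let $N_t$ be the number of distinct arcs used by time $t$.

**Lemma 11.** On $\mathcal D$, uniformly for $t\le t_{\max}$, the probability $\mathbf P(|N_t-g(t)|>n^{0.95})$ is negligible.

*Proof.* Averaged over the digraph, a walk from a uniform start repeats a vertex within $B$ steps with probability $O(B^2/n)$. Here and below, a walk is stopped if it reaches a vertex of out-degree zero. By Markov's inequality and $\pi_v\le C/n$, whp a stationary block is self-avoiding with probability at least $1-n^{-0.7}$. Include this property in $\mathcal D$.

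Let $\beta_e$ be the probability that a stationary block uses the arc $e$. Then $\beta_e\le B\pi_e$ and $\sum_e\beta_e\ge B(1-n^{-0.7})$. The expected number of arcs used by $k$ independent blocks is $\sum_e(1-(1-\beta_e)^k)$. It differs from $g(t)$ by at most
$$\sum_e(t\pi_e-k\beta_e)+k\sum_e\beta_e^2=O(n^{0.91}).$$
Changing one block changes the count by at most $B$, and $kB^2\le n^{1.11}$. By McDiarmid's inequality, a deviation of $n^{0.9}$ has negligible probability. The gaps add at most $n^{0.91}$ arcs. ∎

### 5.3 An exact coupling with the coupon collector

Generate the digraph and a uniformly started walk together. First reveal all out-degrees. Take i.i.d. uniform vertices $Z_0,Z_1,\dots$ and set $X_0=Z_0$.

At a vertex $v$, choose a uniform stub. If its head is unknown, read new symbols $Z_i$ until one is neither $v$ nor a known out-neighbour of $v$. Make that symbol the head.

Every rejected symbol is a vertex already visited. So, if $J_t$ is the index of the last symbol read by time $t$, the visited set is exactly $\{Z_0,\dots,Z_{J_t}\}$. The number $U_t$ of unvisited vertices is therefore
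$$U_t=V_{J_t},\qquad\text{where } V_j=n-|\{Z_0,\dots,Z_j\}| .$$

We claim that, for $t\le t_{\max}$,
$$\mathbb P(\mathcal D,\ J_t<g(t)-n^{0.95})\text{ is negligible},\qquad \mathbb P(\mathcal D,\ J_t>g(t)+2n^{0.95})\le n^{-0.01}.\tag{16}$$
The first statement follows from Lemma 11, since $J_t\ge N_t$.

For the second, note that on $\mathcal D$ the expected number of visits to any vertex by time $t_{\max}$ is $O(\log^6n)$, from any start. The second moment is therefore $O(\log^{12}n)$. So some vertex is visited more than $n^{0.9}$ times with probability at most $n^{-0.7}$. Until that happens, each step causes $O(n^{-0.1})$ rejections in expectation. Markov's inequality and Lemma 11 now give (16).

### 5.4 The limit law

Fix $x$, and put $t=t_x$ and $\mu=e^{-x}$. Write $(u)_r$ for the falling factorial. For deterministic $j=n(\log n+x+o(1))$,
$$\mathbb E(V_j)_r=(n)_r(1-r/n)^{j+1}\to\mu^r .$$

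Let $M_r=\mathbf E(U_t)_r$ for the uniform start. By (12) and (16), $U_t$ is sandwiched between two such variables $V_j$. On $\mathcal D$, the upper bound fails with negligible probability and the lower bound with probability $o(1)$. These $V_j$ have bounded moments of every order. Hence
$$\mathbb E[M_r;\mathcal D]\to\mu^r\qquad(r\ge1).\tag{17}$$

We now remove the averaging over the digraph. Put $p_v=e^{-k\beta_v}$ and $\Lambda(t)=\sum_vp_v$. By (15), $M_1=(1+o(1))\Lambda(t)+o(1)$, and for $r\ge2$,
$$M_r\ge(1-o(1))\Big(\Lambda(t)^r-\binom r2\Lambda(t)^{r-2}\sum_vp_v^2\Big)-o(1).\tag{18}$$

We have $\sum_vp_v^2=(1+o(1))\Lambda(2t)$. For every fixed $y$, eventually $2t\ge t_y$. Since $\Lambda$ is nonincreasing, (17) applied at $t_y$ gives $\mathbb E[\sum_vp_v^2;\mathcal D]\to0$.

The cases $r=1,2$ now yield
$$\mathbb E[\Lambda(t);\mathcal D]\to\mu,\qquad\limsup\mathbb E[\Lambda(t)^2;\mathcal D]\le\mu^2 .$$
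So $\Lambda(t)\to\mu$ in probability. By (18), $M_r\ge\mu^r-o(1)$ whp. Combined with (17), this forces $M_r\to\mu^r$ in probability.

By (15), the same limits hold for the stationary start. For both starts, the Bonferroni inequalities give
$$\mathbf P(\tau\le t_x)=\mathbf P(U_t=0)\to e^{-\mu}$$
in probability.

### 5.5 The expectation

It remains to control the tails of $(\tau-t_0)/w$.

*Left tail, uniform start.* Let $x\ge1$ with $t_{-x}\ge0$, so that $x\le\log^2n$. By concavity and (12),
$$g(t_{-x})+2n^{0.95}\le g(t_0)-x\big(g(t_1)-g(t_0)\big)+2n^{0.95}\le n(\log n-x/2).$$
Since $\operatorname{Var}V_j\le\mathbb EV_j$, we have $\mathbb P(V_j=0)\le1/\mathbb EV_j$. Thus (16) gives
$$\mathbb P(\mathcal D,\ \tau\le t_{-x})\le Ce^{-x/2}+n^{-0.01}.\tag{19}$$

*Right tail, either start.* We use $\mathbf P(\tau>t)\le\mathbf EU_t$. By (15), it suffices to bound the right side for the uniform start. Let $x\ge0$ with $t_x\le t_{\max}$, so that $x\le\log^6n$. Lemma 10 gives
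$$g(t_x)\ge n\big(\log n-1+c\min(x,\omega)\big).$$
By (16),
$$\mathbb E[U_{t_x};\mathcal D]\le Ce^{-c\min(x,\omega)}+\text{negligible}.\tag{20}$$
This suffices when $x\le\omega$. It also suffices when $\omega\ge\log n$, since then $e^{-c\omega}\log^6n=o(1)$.

Suppose instead that $\omega<\log n$ and $x\ge\omega$. Put $t=t_x$ and $\phi(x)=2\omega e^{-x/(2\omega)}+\log^{-9}n$. Let $\mathcal H$ be the event that
$$\max_vd_v^+\le n/3,\qquad J_t\ge n(\log n-2+c\omega),\qquad m-N_t\le n\phi(x).$$
This event is determined by the out-degrees and the history of the coupling up to time $t$. By Lemmas 10 and 11, $\mathbb P(\mathcal D\setminus\mathcal H)$ is negligible.

On $\mathcal D$, every unvisited vertex is the head of an unused arc. Given a history in $\mathcal H$, each of the $m-N_t$ unused stubs has an unvisited head with probability at most $2U_t/n$. Up to negligible errors, therefore,
$$\mathbb E[U_t;\mathcal D]\le2\phi(x)\,\mathbb E[U_t;\mathcal H]\le Ce^{-c\omega}\phi(x).$$
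The integral of the right side over $0\le x\le\log^6n$ is $O(\omega^2e^{-c\omega})=o(1)$.

Combining this with (20), for either start and every fixed $x_0\ge1$,
$$\mathbb E\Big[\int_{x_0}^\infty\mathbf P(\tau>t_x)\,dx;\ \mathcal D\Big]\le Ce^{-cx_0}+o(1).\tag{21}$$

The standard Gumbel law has mean $\gamma$. The limit law, (19) and (21) give, whp,
$$\mathbf E_{\rm unif}\tau=t_0+(\gamma+o(1))w .$$
The limit law and (21) give, whp,
$$\mathbf E_\pi\tau\le t_0+(\gamma+o(1))w .$$
Finally, running the walk for $T$ steps before starting to cover shows that
$$\mathbf E_{\rm unif}\tau\le t_{\rm cov}\le T+\mathbf E_\pi\tau+\text{negligible}\cdot t_{\rm cov}.$$
Hence $t_{\rm cov}=t_0+(\gamma+o(1))w$ whp, which completes the proof of Theorem 2. ∎
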